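\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}

\title{Fair and efficient allocation without the inversion paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When indivisible goods are divided among agents with unequal entitlements, an agent who is handed additional entitlement should not lose by it. Feige showed that several standard fairness notions force such a loss, called this the inversion paradox, and raised the question of whether any natural fairness notion is globally monotone.

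We give a positive answer for additive valuations. We present a deterministic polynomial time rule that allocates all goods, is fractionally Pareto optimal, and never harms an agent to whom entitlement is transferred. Every one of the $n$ agents gets her value in the competitive equilibrium for divisible goods, and hence her proportional share, up to $\lceil \log_4 n\rceil$ goods. The underlying fairness notion is feasible, globally monotone and individually monotone. Among rules that round the equilibrium, our rule has exactly the optimal discrepancy whenever $n$ is a power of two. With randomization, the error drops to one good, and monotonicity holds in the sense of stochastic dominance.

We also give a deterministic rule that is weighted envy free up to one good, fractionally Pareto optimal and weight monotone. Here weight monotonicity cannot be replaced by global monotonicity, not even for three agents and four goods.
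\end{abstract}

\section{Introduction}

We consider the allocation of a set $\items$ of $m$ indivisible goods to agents $1,\ldots,n$, where $n \ge 2$ and there are no payments. Agent $a$ has an entitlement $b_a>0$, with $\sum_a b_a=1$, and a nonnegative additive valuation $v_a$, with $v_a(\items)>0$. An {\em allocation} $A=(A_1,\ldots,A_n)$ is a partition of $\items$. Goods that nobody values can be given to agent~1 and ignored, so we assume that there are none. A {\em rule} selects an allocation for every instance. A {\em fairness notion} specifies which allocations are {\em acceptable}, and it is {\em feasible} if every instance has an acceptable allocation.

As an example, suppose that several heirs are to divide a collection of paintings, and that one of them signs over part of her entitlement to her sister. The paintings and the tastes of the heirs have not changed, and so one expects the sister to do at least as well as before. Feige~\cite{Fei23} showed that common fairness notions do not support this expectation. Under weighted envy freeness, competitive equilibrium, the weighted maximin share and maximum weighted Nash social welfare (MWNSW), every acceptable allocation after the transfer may be worse for the sister than every acceptable allocation before it. He named this the {\em inversion paradox}. The proportional share escapes the paradox, but it too has no monotone selection rule.

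The discussion in~\cite{Fei23} raises the question of whether there is a natural notion that does have a monotone selection rule. The one such rule that it exhibits for indivisible goods gives everything to the agent of highest entitlement. The purpose of this paper is to show that monotonicity can be obtained together with efficiency and with quantitative fairness guarantees.

\subsection{Monotonicity}

Throughout, the goods and the valuations are fixed, and only the entitlements vary. We write $b>_i b'$ if $b_i>b'_i$ and $b_j\le b'_j$ for all $j\ne i$. That is, $b$ is obtained from $b'$ by transfers to agent $i$. Weight monotonicity, defined below, is from~\cite{CSS21}, and the other definitions are from~\cite{Fei23}.

\begin{definition}
A deterministic rule is {\em globally monotone} if, whenever $b>_i b'$, agent $i$ values her bundle under $b$ at least as much as her bundle under $b'$. It is {\em weight monotone} if this holds whenever $b>_i b'$ and the ratio $b_j/b'_j$ is the same for all $j\ne i$.
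\end{definition}

\begin{definition}
A feasible fairness notion is {\em globally monotone} if some globally monotone rule selects only acceptable allocations. It is {\em individually monotone} if, whenever $b>_i b'$, both the highest and the lowest value that $i$ gets in an acceptable allocation are at least as large under $b$ as under $b'$.
\end{definition}

Neither of these two properties of a notion implies the other, and each of them rules out the inversion paradox. For indivisible goods, none of the six notions classified in~\cite{Fei23} is individually monotone. Five of them are shown there not to be globally monotone. The sixth, the anyprice share, is not feasible.

\subsection{Efficiency, and fairness up to a few goods}

An allocation is {\em fractionally Pareto optimal} (fPO) if no allocation Pareto dominates it, not even one that splits goods. Exact fairness is not feasible for indivisible goods, and we use the following relaxations. An allocation $A$ is:

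\begin{itemize}
\item {\em Proportional up to $k$ goods} (WPROP$k$), if every agent $a$ has a set $G_a^+\subseteq\items\setminus A_a$ of at most $k$ goods with $v_a(A_a\cup G_a^+)\ge b_a v_a(\items)$.
\item {\em Envy free up to $k$ added and $k$ removed goods} (WEF$_k^k$), if there are sets $G_a^+\subseteq\items\setminus A_a$ and $G_a^-\subseteq A_a$, each of at most $k$ goods, such that $v_a(A_a\cup G_a^+)/b_a\ge v_a(A_c\setminus G_c^-)/b_c$ for all agents $a,c$.
\item {\em Weighted envy free up to one good} (WEF1), if for all agents $a,c$ there is a set $G\subseteq A_c$ of at most one good with $v_a(A_a)/b_a\ge v_a(A_c\setminus G)/b_c$.
\end{itemize}

Our benchmark is the competitive equilibrium that one would get if the goods were divisible. Informally, an allocation is a {\em $\Delta$-rounded equilibrium} if agents only receive goods that they buy a part of in this equilibrium, and for every $r$, the number of goods that an agent receives among her $r$ favorite goods is within $\Delta$ of the amount that she buys of them. Section~\ref{sec:notion} has the formal definition, and shows that such an allocation is fPO, WPROP$k$ and WEF$_k^k$ for $k=\lceil\Delta\rceil$.

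\subsection{Main results}

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial time rule that is globally monotone and always outputs a $(\log_4 n)$-rounded equilibrium. In particular, its output is fPO, WPROP$k$ and WEF$_k^k$ for $k=\lceil\log_4 n\rceil$.
\end{theorem}

The error does not depend on the number of goods or on the entitlements. It is one good for up to four agents, and two goods for up to sixteen agents. The next theorem describes the monotonicity of the notion itself, and shows that the base of the logarithm is the right one.

\begin{theorem}
\label{thm:notion}
Let $\Delta\ge1$.
\begin{enumerate}
\item The notion of $\Delta$-rounded equilibrium is feasible and individually monotone.
\item For $n$ agents, where $n$ is a power of two, it is globally monotone if and only if $\Delta\ge\log_4 n$.
\item There is a randomized rule that outputs only $1$-rounded equilibria, equals the divisible equilibrium in expectation, and has the following property. If $b>_i b'$, then for every $z$, the probability that $i$ gets value at least $z$ is at least as large under $b$ as under $b'$.
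\end{enumerate}
\end{theorem}

Finally, we consider WEF1, the standard relaxation of weighted envy freeness.

\begin{theorem}
\label{thm:wef1}
There is a deterministic weight monotone rule whose output is always WEF1 and fPO. No rule whose output is always WEF1 and fPO is globally monotone, not even for three agents and four goods.
\end{theorem}

Table~\ref{tab:summary} compares these rules with two well known ones.

\begin{table}[hbt!]
\centering
\small
\begin{tabular}{|m{2.6cm}||m{2.8cm}|m{1.4cm}|m{3.2cm}|}
\hline
Rule & Fairness & Efficiency & Monotonicity\\
\hline\hline
Adams' picking sequence & WEF1 & none & not weight monotone\\
\hline
MWNSW & neither WEF1 nor WPROP1 & Pareto optimal & weight, but not global\\
\hline\hline
Theorem~\ref{thm:wef1} & WEF1 & fPO & weight (global is impossible)\\
\hline
Theorem~\ref{thm:main} & WPROP$k$, WEF$_k^k$, $k=\lceil\log_4 n\rceil$ & fPO & global\\
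\hline
Theorem~\ref{thm:notion} (randomized) & WPROP1, WEF$_1^1$ & fPO & global, by stochastic dominance\\
\hline
\end{tabular}
\caption{Rules for additive valuations. The first two rows are from~\cite{CISZ21,CSS21,Fei23}. MWNSW does satisfy a weaker version of WEF1.}
\label{tab:summary}
\end{table}

\subsection{Related work}

Monotonicity in entitlements is a classical concern in apportionment, where all goods are identical~\cite{BY01}. For general additive valuations, Chakraborty, Schmidt-Kraepelin and Suksompong~\cite{CSS21} classified the traditional picking sequences and MWNSW. The only weight monotone rule in their classification is MWNSW, which is not WEF1, and the only WEF1 rule is that of Adams, which is not weight monotone. We know of no earlier rule with both properties, even if efficiency is not required. Weight monotone rules for matroid rank valuations appear in~\cite{ST23}, and~\cite{Suk25} surveys the area.

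If monotonicity is not required, the fairness guarantees in our theorems are known. Chakraborty, Igarashi, Suksompong and Zick~\cite{CISZ21} obtained allocations that are WEF1 and Pareto optimal, by extending the market algorithm of Barman, Krishnamurthy and Vaish~\cite{BKV18}. We use their idea of certifying WEF1 by prices. What we add is the selection of the {\em least} multipliers, which resembles the selection of minimum prices in matching markets~\cite{DG85}. Rounding a fractional allocation along its spending forest, with an error of one good, appears in~\cite{BK19,AMS20}. Rounding that preserves the amounts of an agent's $r$ favorite goods is due to Budish, Che, Kojima and Milgrom~\cite{BCKM13}, and was applied to the equilibrium with unequal entitlements in~\cite{AGM23,HSV24}. Our lottery is of this type, and uses systematic sampling as in~\cite{Gri04}. Our contribution here is its monotonicity.

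For divisible goods, monotonicity properties of equilibrium utilities appear in~\cite{JV10,SS19}. We need finer information on how a transfer moves through the spending forest, in the spirit of the analysis of network flows in~\cite{GV85}. Our deterministic rounding is the greedy rule for the carpool problem~\cite{FW83,AAN98}, and our lower bound adapts the familiar tournament adversary from that setting. The new point is that this greedy rule becomes globally monotone when it is run on the equilibrium in order of decreasing price.

\subsection{Outline}

Section~\ref{sec:notion} defines rounded equilibria. Section~\ref{sec:transfer} describes the effect of a transfer on the divisible equilibrium. Section~\ref{sec:monotone} proves Theorems~\ref{thm:main} and~\ref{thm:notion}. Section~\ref{sec:wef1}, which does not rely on Sections~\ref{sec:transfer} and~\ref{sec:monotone}, proves Theorem~\ref{thm:wef1}. Section~\ref{sec:discussion} discusses what remains open.

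\section{The fairness notion}
\label{sec:notion}

\subsection{Equilibrium for divisible goods}

A vector $\lambda$ of positive {\em multipliers}, one per agent, defines prices $p_g=\max_a\lambda_a v_a(g)>0$. A pair $(a,g)$ is {\em tight} if $\lambda_a v_a(g)=p_g$. We view pairs as edges of a bipartite graph between agents and goods. An allocation that uses only tight edges maximizes $\sum_a\lambda_a v_a(A_a)$ among all fractional allocations, and hence is fPO.

A fractional allocation is a matrix $x\ge0$ with $\sum_a x_{ag}=1$ for every $g$. We write $x_a$ for the row of agent $a$, and $v_a(x_a)=\sum_g v_a(g)x_{ag}$. The triple $(x,p,\lambda)$ is an {\em equilibrium} for $b$ if all edges in the support of $x$ are tight and $\sum_g p_gx_{ag}=b_a$ for every $a$. We use the classical facts that an equilibrium exists, that $p$ and $\lambda$ are unique~\cite{EG59}, and that for rational inputs they can be computed in polynomial time~\cite{DPSV08}. In an equilibrium,
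\begin{equation}
\label{eq:basic}
\lambda_a v_a(x_a)=b_a,\qquad \lambda_a v_a(S)\le p(S)\ \mbox{ for all } S\subseteq\items,\qquad p(\items)=1.
\end{equation}
In particular, $v_a(x_a)\ge b_a v_a(\items)$.

The matrix $x$ need not be unique, and we break ties as follows. Assign distinct powers of two $\kappa_{ag}\in\{1,2,4,\ldots,2^{nm-1}\}$ to the pairs. Let $x(b)$ be an equilibrium allocation that maximizes $\sum_{a,g}\kappa_{ag}p_gx_{ag}$. Given the prices, this is a transportation problem in the amounts of money $p_gx_{ag}$, solvable in polynomial time.

The support of a maximizer is a forest. Indeed, money could be shifted around a cycle of the support in either direction, and one direction would increase the objective, because a signed sum of distinct powers of two is nonzero. The maximizer is also unique, because the average of two distinct maximizers would have a cycle in its support.

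\subsection{Rounded equilibria}

Number the goods. Let $\succ_a$ order them by non-increasing value to $a$, with ties broken in favor of the lower number. For a fractional bundle $y$ of agent $a$, write
\[
y[g]=\sum_{h\succeq_a g}y_h .
\]
Sets are identified with their indicator vectors. Thus $A_a[g]$ counts the goods of $A_a$ up to and including $g$ in the order $\succ_a$. Summation by parts gives
\begin{equation}
\label{eq:dominance}
y[g]\ge y'[g]\ \mbox{ for all } g\quad\Longrightarrow\quad v_a(y)\ge v_a(y').
\end{equation}

\begin{definition}
Let $x=x(b)$. A bundle $S$ is {\em $\Delta$-admissible} for agent $a$ if it contains every good with $x_{ag}=1$, contains no good with $x_{ag}=0$, and satisfies $\big|S[g]-x_a[g]\big|\le\Delta$ for every good $g$. An allocation is a {\em $\Delta$-rounded equilibrium} if every bundle is $\Delta$-admissible for its owner.
\end{definition}

This notion is not affected by scaling a valuation. Its fairness follows by a standard argument.

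\begin{proposition}
\label{pro:fair}
Let $A$ be a $\Delta$-rounded equilibrium and let $k=\lceil\Delta\rceil$. Then $A$ is fPO, WPROP$k$ and WEF$_k^k$. Moreover, every agent $a$ reaches value $v_a(x_a)$ if at most $k$ goods are added to her bundle.
\end{proposition}

\begin{proof}
$A$ uses only tight edges, so it is fPO. In the order $\succ_a$, let $G_a^+$ be the first $k$ goods with $x_{ag}>0$ that are not in $A_a$, and let $G_a^-$ be the first $k$ goods of $A_a$. If there are fewer than $k$ such goods, take all of them.

Up to any good $g$, the set $A_a\cup G_a^+$ either contains the whole support of $x_a$, or has $A_a[g]+k$ goods. In both cases it has at least $x_a[g]$ goods. Likewise, $(A_a\setminus G_a^-)[g]=\max(0,A_a[g]-k)\le x_a[g]$. By~(\ref{eq:dominance}),
\[
v_a(A_a\setminus G_a^-)\le v_a(x_a)\le v_a(A_a\cup G_a^+).
\]
The right inequality gives the last claim and WPROP$k$. The left one gives $p(A_c\setminus G_c^-)=\lambda_cv_c(A_c\setminus G_c^-)\le b_c$ for every agent $c$. By~(\ref{eq:basic}),
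\[
\frac{v_a(A_c\setminus G_c^-)}{b_c}\le\frac1{\lambda_a}=\frac{v_a(x_a)}{b_a}\le\frac{v_a(A_a\cup G_a^+)}{b_a},
\]
which is WEF$_k^k$.
\end{proof}

\section{The effect of a transfer on the equilibrium}
\label{sec:transfer}

We first break a transfer into steps, each of which takes place within one forest.

\begin{lemma}
\label{lem:continuous}
The allocation $x(b)$, the prices and the multipliers are continuous in $b$.
\end{lemma}

\begin{proof}
Let $b^t\to b$, with corresponding equilibria $(x^t,p^t,\lambda^t)$, where $x^t=x(b^t)$. By~(\ref{eq:basic}), $b^t_a\le\lambda^t_av_a(\items)\le1$. Hence these equilibria lie in a compact set, and every limit point $(x,p,\lambda)$ has $\lambda>0$ and is an equilibrium for $b$. As $p$ and $\lambda$ are unique, it remains to show that $x=x(b)$. Pass to a subsequence that converges to $(x,p,\lambda)$.

Suppose that $x\ne x(b)$, and decompose the difference between their money flows into cycles. One of the cycles improves the objective of $x$. It consists of tight edges, alternately from sets $E^+$ and $E^-$, where $E^-$ is in the support of $x$ and $\kappa(E^+)>\kappa(E^-)$. Consider the quotient
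\[
\prod_{(a,g)\in E^+}\frac{\lambda_av_a(g)}{p_g}\ \Big/\prod_{(a,g)\in E^-}\frac{\lambda_av_a(g)}{p_g}.
\]
It equals~1. It also does not depend on the multipliers and prices, because each vertex of the cycle meets one edge of each kind. For large $t$, the edges of $E^-$ are in the support of $x^t$, so at $b^t$ the denominator is~1. Then so is the numerator. Each of its factors is at most~1, so the edges of $E^+$ are tight at $b^t$. The same cycle therefore improves $x^t$, a contradiction.
\end{proof}

Call two entitlement vectors $b,b'$ {\em compatible} if there is a forest $F$ that contains the supports of both $x(b)$ and $x(b')$, and whose edges are tight at both $b$ and $b'$.

\begin{lemma}
\label{lem:chain}
The segment between any two entitlement vectors can be cut into finitely many pieces, each of which has compatible endpoints.
\end{lemma}

\begin{proof}
Fix $b'$. By continuity, for all $b$ close enough to $b'$, the support of $x(b)$ contains that of $x(b')$, and every edge that is tight at $b$ is tight at $b'$. Then $b$ and $b'$ are compatible, with $F$ being the support of $x(b)$.

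Parameterize the segment by $[0,1]$. Let $s$ be the supremum of the parameters that can be reached from~0 by finitely many forward steps between compatible points. The point $s$ is compatible with all points near it. Hence $s$ can be reached, and $s=1$.
\end{proof}

If $b>_ib'$, then each cut point on the way from $b'$ to $b$ is $>_i$ the previous one. So it suffices to prove monotonicity for compatible vectors.

Let $b,b'$ be compatible through $F$. Write $x=x(b)$ and $x'=x(b')$, and use primes for all other quantities at $b'$. For a subtree $T$, let $b(T)$ be the total entitlement of its agents and $p(T)$ the total price of its goods. Two observations hold for every component $T$ of $F$.

\begin{itemize}
\item Every edge of $F$ satisfies $p_g/p'_g=\lambda_a/\lambda'_a$. Also, $p(T)=b(T)$ and $p'(T)=b'(T)$. Hence
\begin{equation}
\label{eq:scale}
p_g=\rho\, p'_g\ \mbox{ for all goods $g$ of } T,\quad\mbox{where }\rho=b(T)/b'(T).
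\end{equation}
\item For an edge $(a,g)$ of $T$, let $T_a$ be the part that contains $a$ when this edge is deleted. The only money that leaves $T_a$ is what $a$ spends on $g$. Hence
\begin{equation}
\label{eq:cut}
p_gx_{ag}=b(T_a)-p(T_a),\qquad p'_gx'_{ag}=b'(T_a)-p'(T_a).
\end{equation}
\end{itemize}

The next lemma says that a transfer to $i$ moves goods towards $i$.

\begin{lemma}
\label{lem:direction}
Let $b>_ib'$ be compatible through $F$. Let $T$ be the component of $F$ that contains $i$, rooted at $i$.
\begin{enumerate}
\item If a good $g$ is the parent of an agent $a$, then $x_{ag}\le x'_{ag}$.
\item If a good $g$ is a child of an agent $a$, then $x_{ag}\ge x'_{ag}$.
\item If a good $g$ is the parent of an agent $a$, then $x_a[g]\le x'_a[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
No agent outside $T$ gains entitlement, so $\rho\ge1$ in~(\ref{eq:scale}). In item~1 the subtree $T_a$ does not contain $i$. Hence
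\[
p'_gx_{ag}=b(T_a)/\rho-p'(T_a)\le b'(T_a)-p'(T_a)=p'_gx'_{ag}.
\]
Item~2 follows, because the fractions of $g$ sum to~1, and its other neighbors are its children.

For item~3, let $\delta_h=x_{ah}-x'_{ah}$. It is zero unless $h$ is a neighbor of $a$ in $F$, and by item~2 it is nonnegative for $h\ne g$. A neighbor $h\succ_a g$ has $p'_h\ge p'_g$, as the edges are tight. Therefore
\[
p'_g\big(x_a[g]-x'_a[g]\big)=p'_g\sum_{h\succeq_ag}\delta_h\le\sum_hp'_h\delta_h=\frac{b_a}{\rho}-b'_a\le0,
\]
where the last step uses $a\ne i$.
\end{proof}

\begin{corollary}
\label{cor:coordinates}
If $b>_ib'$, then $x_{ig}(b)\ge x_{ig}(b')$ for every good $g$.
\end{corollary}

\begin{proof}
Apply item~2 of Lemma~\ref{lem:direction} to the root, on each piece given by Lemma~\ref{lem:chain}.
\end{proof}

The following estimate is needed only for the lower bound.

\begin{corollary}
\label{cor:lipschitz}
For any two entitlement vectors $b,b'$ and any pair $(a,g)$, we have $|x_{ag}-x'_{ag}|\le3\|b-b'\|_1/p'_g$.
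\end{corollary}

\begin{proof}
Let $d=\|b-b'\|_1$. If $b,b'$ are compatible, then by~(\ref{eq:scale}), the price of any set of goods within one component changes by at most $d$. So $|p_g-p'_g|\le d$, and by~(\ref{eq:cut}), $|p_gx_{ag}-p'_gx'_{ag}|\le2d$. Summing over the pieces of Lemma~\ref{lem:chain} extends these two bounds to all $b,b'$. Together they give $p'_g|x_{ag}-x'_{ag}|\le3d$.
\end{proof}

\section{Monotonicity}
\label{sec:monotone}

\subsection{A globally monotone rule}

The rule of Theorem~\ref{thm:main} is the following.

\begin{enumerate}
\item Compute $x=x(b)$ and the equilibrium prices. Start with empty bundles.
\item Process the goods in order of non-increasing price, with ties broken in favor of the lower number. At any time, the {\em deficit} $D_a$ of agent $a$ is the sum of $x_{ah}$ over the goods $h$ processed so far, minus the number of goods that she holds.
\item The {\em candidates} for the current good $g$ are the agents with $x_{ag}>0$. The {\em score} of a candidate $a$ is $D_a+x_{ag}$. Give $g$ to the candidate of highest score, with ties broken in favor of the lower index.
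\end{enumerate}

The goods that are tight for $a$ have prices proportional to $v_a$, so they are processed in the order $\succ_a$. Hence, when such a good $g$ is reached, the score of $a$ is $x_a[g]$ minus the number of goods that she holds. Right after $g$ is assigned, her deficit is $x_a[g]-A_a[g]$.

\begin{proposition}
\label{pro:discrepancy}
The rule outputs a $(\log_4n)$-rounded equilibrium.
\end{proposition}

\begin{proof}
Consider the forest formed by all agents, the goods processed so far, and the edges between them in the support of $x$. We show by induction that $4^{|D_a|}$ is at most the number of agents in the component of $a$. This implies the proposition. Initially all deficits are~0.

Suppose that the next good has $q$ candidates. Name them $1,\ldots,q$, where~1 is the winner. As the support of $x$ is a forest, they lie in distinct components, say with $n_1,\ldots,n_q$ agents. These merge into one component with $n^*=\sum_jn_j$ agents. Let $D_j$ be the deficit of candidate $j$ before this step, and let $s_j$ be her score. Only the deficits of candidates change.

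The new deficit of a loser $j$ is $s_j\ge D_j$, so only an upper bound is needed. We have $s_j\le(s_1+s_j)/2\le(D_1+D_j+1)/2$, and hence
\[
4^{s_j}\le2\sqrt{4^{D_1}4^{D_j}}\le4^{D_1}+4^{D_j}\le n_1+n_j\le n^*.
\]
The new deficit of the winner is $s_1-1\le D_1$, so only a lower bound is needed. Her score is at least the average score, which is $\frac1q+\frac1q\sum_jD_j$. By convexity, and since $4^{1-1/q}\le q$ for every positive integer $q$,
\[
4^{1-s_1}\le4^{1-1/q}\cdot\frac1q\sum_j4^{-D_j}\le\sum_jn_j=n^*.
\]
This completes the induction.
\end{proof}

\begin{proposition}
\label{pro:global}
Let $b>_ib'$, and let $A$ and $A'$ be the respective outputs of the rule. Then $A_i[g]\ge A'_i[g]$ for every good $g$. Consequently, the rule is globally monotone.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain} we may assume that $b$ and $b'$ are compatible through a forest $F$. Let $T$ be the component of $i$, rooted at $i$. By~(\ref{eq:scale}), the goods of $T$ are processed in the same order in both runs. In both runs, agents receive only goods adjacent to them in $F$.

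Call a child $h$ of an agent $a$ {\em early} if $a=i$, or if $h$ is processed before the parent of $a$. We claim that
\begin{equation}
\label{eq:early}
A_a[h]\ge A'_a[h]\quad\mbox{for every agent $a$ of $T$ and every early child $h$ of $a$.}
\end{equation}
All neighbors of $i$ are early children of $i$, so the claim and~(\ref{eq:dominance}) imply the proposition.

We prove the claim by induction on the position of $h$ in the processing order. For a neighbor $c$ of $h$, let $K_c$ and $K'_c$ be the numbers of goods that $c$ holds just before $h$ is processed, in the two runs. Every neighbor of $c$ that is processed before $h$ is an early child of $c$. For $c=a$ this holds because $h$ itself is early, and for $c\ne a$ it holds because $h$ is the parent of $c$. By the induction hypothesis, $K_c\ge K'_c$ for every neighbor $c$ of $h$.

If $K_a>K'_a$ or $h\notin A'_a$, then~(\ref{eq:early}) follows. So assume that $K_a=K'_a$ and that $a$ wins $h$ under $b'$. We show that she also wins it under $b$.

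The good $h$ and all earlier neighbors of $a$ are children of $a$. By item~2 of Lemma~\ref{lem:direction}, $x_{ah}\ge x'_{ah}>0$ and $x_a[h]\ge x'_a[h]$. Thus $a$ is a candidate under $b$, and her score is at least her score under $b'$.

Any other candidate $c$ under $b$ is a child of $h$. By item~1, $x'_{ch}\ge x_{ch}>0$, so $c$ is also a candidate under $b'$. By item~3, her scores satisfy $x_c[h]-K_c\le x'_c[h]-K'_c$. Since $a$ beats $c$ under $b'$, and ties are broken in the same way in both runs, $a$ beats $c$ under $b$.
\end{proof}

Propositions~\ref{pro:fair}, \ref{pro:discrepancy} and~\ref{pro:global} prove Theorem~\ref{thm:main}.

\subsection{Lotteries and individual monotonicity}

For $\omega\in[0,1)$, let $S_a(\omega)$ be the bundle defined by
\[
S_a(\omega)[g]=\lfloor x_a[g]+\omega\rfloor\quad\mbox{for every good } g.
\]
The increment of the right hand side at $g$ is $\lfloor x_{ag}\rfloor$ or $\lceil x_{ag}\rceil$. So this defines a set, and the set is 1-admissible for $a$. If $\omega$ is uniform, it contains $g$ with probability $x_{ag}$.

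\begin{lemma}
\label{lem:lottery}
There is a distribution over 1-rounded equilibria in which the bundle of every agent $a$ is distributed as $S_a(\omega)$ for a uniform $\omega$. Moreover, for $\Delta\ge1$, every bundle that is $\Delta$-admissible for an agent $i$ is her bundle in some $\Delta$-rounded equilibrium.
\end{lemma}

\begin{proof}
Root every component of the support of $x$ at an agent, and proceed from the roots down. Each root $a$ draws a uniform $\omega_a$ and takes $S_a(\omega_a)$.

Consider a good $g$ whose parent $a$ already has her bundle. If $a$ did not take $g$, then $x_{ag}<1$, and we assign $g$ to one of its children, choosing $c$ with probability $x_{cg}/(1-x_{ag})$. Next, every child $c$ of $g$ draws $\omega_c$ and takes $S_c(\omega_c)$. She draws uniformly, conditioned on $g\in S_c(\omega_c)$ if $g$ was assigned to her, and conditioned on $g\notin S_c(\omega_c)$ otherwise. Both events have positive probability, as $0<x_{cg}<1$.

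Every good ends up in exactly one bundle. If $\omega_a$ is uniform, then $c$ is assigned $g$ with probability $x_{cg}$, and so $\omega_c$ is uniform as well. This proves the first statement. For the second, make $i$ a root, give her the prescribed bundle, and continue in the same way.
\end{proof}

\begin{proposition}
\label{pro:individual}
Items~1 and~3 of Theorem~\ref{thm:notion} hold.
\end{proposition}

\begin{proof}
Feasibility follows from Lemma~\ref{lem:lottery}. For item~3, use the distribution of that lemma. If $b>_ib'$, then by Corollary~\ref{cor:coordinates} and~(\ref{eq:dominance}), for every fixed $\omega$ the value $v_i(S_i(\omega))$ is at least as large under $b$ as under $b'$. This gives stochastic dominance.

We turn to individual monotonicity. By Lemma~\ref{lem:lottery}, the bundles that $i$ gets in acceptable allocations are exactly her $\Delta$-admissible bundles. List the goods in the order $\succ_i$. Let $y_r$ be her fraction of the $r$th good, and let $z_r=y_1+\cdots+y_r$. Set $H_0=L_0=0$, and
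\[
H_r=\min\big(H_{r-1}+\lceil y_r\rceil,\ \lfloor z_r+\Delta\rfloor\big),\qquad
L_r=\max\big(L_{r-1}+\lfloor y_r\rfloor,\ \lceil z_r-\Delta\rceil\big).
\]
By induction, every $\Delta$-admissible bundle has between $L_r$ and $H_r$ of the first $r$ goods.

Both extremes are attained by $\Delta$-admissible bundles. Indeed, as $\Delta\ge1$, induction gives $z_r-\Delta\le L_r\le z_r\le H_r\le z_r+\Delta$. Also,
\[
\lfloor z_r+\Delta\rfloor\ge H_{r-1}+\lfloor y_r\rfloor\qquad\mbox{and}\qquad\lceil z_r-\Delta\rceil\le L_{r-1}+\lceil y_r\rceil,
\]
so the $r$th increment of either sequence lies between $\lfloor y_r\rfloor$ and $\lceil y_r\rceil$.

By~(\ref{eq:dominance}), $H$ describes a best admissible bundle and $L$ describes a worst one. Both recursions are non-decreasing in every $y_r$. Now apply Corollary~\ref{cor:coordinates} and~(\ref{eq:dominance}).
\end{proof}

\subsection{The logarithm is necessary}

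The next proposition, together with Theorem~\ref{thm:main}, proves item~2 of Theorem~\ref{thm:notion}. The idea is to stage a tournament in which losers play against losers. Each match is over a much cheaper good than the previous one, and monotonicity prevents the rule from revising earlier matches.

\begin{proposition}
Let $n=2^t$ and $0<\varepsilon<\frac18$. There are additive valuations for which the equilibrium allocation is unique for every $b$, and the following holds. For every globally monotone rule that assigns goods only along the support of $x(b)$, there are entitlements and an agent $a$ with
\[
\sum_gx_{ag}-|A_a|\ge t\left(\frac12-\varepsilon\right).
\]
\end{proposition}

\begin{proof}
{\em The instance.} Place the agents at the leaves of a complete binary tree. Number its internal nodes $1,\ldots,n-1$, with children before parents. There is one good for every pair of agents, so $m=\binom n2$. Its {\em rank} is the number of the lowest common ancestor of the pair.

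Let $\gamma=\varepsilon/(12m)$. Let $\eta>0$ be small enough in terms of $n$ and $\varepsilon$, and let $\zeta>0$ satisfy $(1+\zeta)^{2^{m+1}}\le1+\eta^n$. Suppose that the $j$th good has rank $k$. One agent of its pair values it at $\eta^{k-1}$, the other at $(1+\zeta)^{2^j}\eta^{k-1}$, and all other agents at~0. A cycle of tight edges would make a signed sum of distinct powers of two vanish. So the tight edges always form a forest, and the equilibrium is unique.

{\em States.} A {\em state} $s$ selects, for every $k$, a good $g_k$ of rank $k$ and a split of $g_k$ into two positive fractions for its two agents. The selected goods form a spanning tree on the agents. Hence there are unique multipliers that make every selected good tight for both of its agents and make the prices sum to~1. Every other good is tight for exactly one agent, and we give it to her. This is the equilibrium for the resulting vector of expenditures, which we denote by $b(s)$.

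The goods $g_1,\ldots,g_k$ connect all agents below any node numbered at most $k$. So they determine the ratios between the multipliers of these agents, and with them the owners of all unselected goods of rank at most $k$.

In every state, any two multipliers are within a factor of $1+\eta^n$ of each other. So a good of rank $k$ has price $(1+O(\eta^n))\eta^{k-1}/W$, where $W=\sum_g\eta^{\mathrm{rank}(g)-1}\in[1,m]$. In particular, this price is at least $\eta^{k-1}/(2m)$. We get two facts.

\begin{enumerate}
\item[(a)] If states $s,s'$ agree on $g_1,\ldots,g_{k-1}$ and on their splits, then $\|b(s)-b(s')\|_1\le C\eta^{k-1}$, where $C$ depends only on $n$. Indeed, goods of rank below $k$ are allocated identically, their total price changes by $O(\eta^n)$, and the remaining goods have total price $O(m\eta^{k-1})$.
\item[(b)] Suppose that in $s$ the fractions of $g_1,\ldots,g_k$ lie in $[\frac38,\frac58]$, and that $\|b-b(s)\|_1\le2\gamma\eta^{k-1}$. Then $x(b)$ gives every unselected good of rank at most $k$ entirely to its owner in $s$. Indeed, by Corollary~\ref{cor:lipschitz}, the fractions of $g_1,\ldots,g_k$ change by at most $12m\gamma=\varepsilon$. So these goods are still tight for both of their agents.
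\end{enumerate}

{\em The tournament.} Fix a rule as in the statement. For $k=1,\ldots,n-1$ we construct a state $s^k$ and name a {\em loser} of node $k$. Each leaf is its own loser. Let $U_k$ be the set of entitlement vectors within distance $\gamma\eta^{k-1}$ of $b(s^k)$ in the $\ell_1$ norm. We maintain the following.

\begin{itemize}
\item $s^k$ agrees with $s^{k-1}$ on $g_1,\ldots,g_{k-1}$ and on their splits, and $U_k\subseteq U_{k-1}$.
\item $g_k$ is the good of the losers of the two children of node $k$. The loser of node $k$ is one of these two, and her fraction of $g_k$ in $s^k$ is $\frac12-\varepsilon$.
\item The rule allocates the goods of rank at most $k$ in the same way throughout $U_k$, and there it does not give $g_k$ to the loser of node $k$.
\end{itemize}

Let $s^0$ be any state, and let $U_0$ contain all entitlement vectors. At step $k$, let $a$ and $c$ be the losers of the children of node $k$. Obtain $s^*$ from $s^{k-1}$ by selecting their good as $g_k$ and splitting it equally, and let $b^*=b(s^*)$. Name the two agents so that at $b^*$ the rule gives $g_k$ to $a$. Declare $c$ the loser. Obtain $s^k$ from $s^*$ by raising the fraction of $a$ in $g_k$ to $\frac12+\varepsilon$. This moves entitlement $\varepsilon p_{g_k}\ge6\gamma\eta^{k-1}$ from $c$ to $a$, and changes no other entitlement.

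Let $b\in U_k$. Define an intermediate vector $b^\circ$ by $b^\circ_a=b^*_a$ and $b^\circ_j=\max(b_j,b^*_j)$ for $j\ne a,c$, with $b^\circ_c$ completing the sum to~1. The agents $j\neq a,c$ gain at most $\gamma\eta^{k-1}$ in total relative to $b^*$. Hence
\[
\|b^\circ-b^*\|_1\le2\gamma\eta^{k-1},\qquad b^\circ_c\ge b^*_c-\gamma\eta^{k-1}>b_c>0,\qquad b_a>b^\circ_a .
\]
Thus $b>_ab^\circ$, and either $b^*>_cb^\circ$ or $b^*=b^\circ$.

By~(a), and as $\eta$ is small, $b^*$, $b^\circ$ and $b$ all lie in $U_{k-1}$. So the rule allocates the goods of rank below $k$ identically at these three vectors. By~(b), applied to $s^*$ and to $s^k$, it also allocates the unselected goods of rank $k$ identically.

For both $a$ and $c$, the good $g_k$ is worth more than all goods of higher rank together. Agent $c$ does not get $g_k$ at $b^*$, so by her monotonicity she does not get it at $b^\circ$. Hence $a$ gets it at $b^\circ$, and by her monotonicity she gets it at $b$. This completes step $k$.

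The vector $b(s^{n-1})$ lies in every $U_k$. At this vector, the loser of the root has a $\frac12-\varepsilon$ fraction of $t$ selected goods, and receives none of them. Every other good in her support is entirely hers.
\end{proof}

\section{Weighted envy freeness up to one good}
\label{sec:wef1}

We start with the negative part of Theorem~\ref{thm:wef1}.

\begin{proposition}
The notion that accepts the allocations that are both WEF1 and fPO suffers from the inversion paradox, with three agents and four goods.
\end{proposition}

\begin{proof}
The valuations are given in Table~\ref{tab:inversion}.

\begin{table}[hbt!]
\centering
\begin{tabular}{c|cccc}
 & $e_1$ & $e_2$ & $e_3$ & $e_4$\\
\hline
$v_1$ & 100 & 100 & 100 & 100\\
$v_2$ & 100 & 101 & 102 & 103\\
$v_3$ & 100 & 102 & 104 & 106\\
\end{tabular}
\caption{Inversion paradox for WEF1 together with fPO.}
\label{tab:inversion}
\end{table}

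For $a<c$, the ratio $v_c(e_r)/v_a(e_r)$ is strictly increasing in $r$. So in an fPO allocation all goods of $a$ precede all goods of $c$, since otherwise the two could profitably trade fractions. WEF1 requires that everyone gets a good. It also requires that the agent $c$ who gets two goods has $b_c\ge\frac{100}{106}b_a$ for all $a$.

For $b'=(0.45,0.15,0.40)$ this leaves only $(\{e_1,e_2\},\{e_3\},\{e_4\})$. For $b=(0.35,0.25,0.40)$ it leaves only $(\{e_1\},\{e_2\},\{e_3,e_4\})$. Each of these is WEF1 for its entitlements, and is fPO because the ratios are increasing. Although $b>_2b'$, the value of agent~2 drops from 102 to 101.
\end{proof}

The positive part is based on one idea. Among all multipliers at which every agent can be given tight goods that cost at least her weight, we select the least ones.

\subsection{The least multipliers}

It is convenient to allow arbitrary positive weights $w$ in place of entitlements. Scale the valuations so that $v_a(\items)=1$. To deal with ties and with agents who get nothing, we use a parameter $\theta>0$ that will later tend to~0. With $\kappa_{ag}$ as in Section~\ref{sec:notion}, let $K=\sum_{a,g}\kappa_{ag}$, and define
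\[
\tv_a(g)=(1+\theta)^{\kappa_{ag}}v_a(g),\qquad u_a(S)=\tv_a(S)+\theta,\qquad \tw_a=(1+\theta)^{3Ka}w_a .
\]
Here $\tv_a$ is additive. In this section, an edge $(a,g)$ is tight at $\lambda$ if $a$ maximizes $\lambda_c\tv_c(g)$ over all agents $c$.

A positive vector $\lambda$ is {\em sufficient} for $w$ if some allocation $A$ uses only tight edges and satisfies $\lambda_au_a(A_a)\ge\tw_a$ for all $a$. We call $A$ a {\em witness}. To show that $\lambda$ is sufficient, it is enough to find disjoint bundles with these properties, as leftover goods can be assigned along tight edges.

\begin{lemma}
There is a sufficient vector that is coordinatewise at most every other sufficient vector.
\end{lemma}

\begin{proof}
Every $\lambda$ with $\lambda_a\ge\tw_a/\theta$ for all $a$ is sufficient. Every sufficient vector has $\lambda_a\ge\tw_a/u_a(\items)>0$, and the set of sufficient vectors is closed. So some sufficient vector minimizes $\sum_a\lambda_a$. It remains to show that the coordinatewise minimum of two sufficient vectors $\lambda,\mu$ is sufficient.

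Let $A,B$ be their witnesses. Give agent $a$ the bundle $A_a$ if $\lambda_a\le\mu_a$, and $B_a$ otherwise. Her multiplier is the one for which this bundle was chosen, and the multipliers of the others can only be lower. So her edges are tight and her inequality holds.

The bundles are disjoint. Otherwise there is a good $g\in A_a\cap B_c$ with $\lambda_a\le\mu_a$ and $\lambda_c>\mu_c$. Tightness implies $\tv_c(g)>0$, and then
\[
\mu_a\tv_a(g)\ge\lambda_a\tv_a(g)\ge\lambda_c\tv_c(g)>\mu_c\tv_c(g),
\]
contradicting the tightness of $(c,g)$ at $\mu$.
\end{proof}

Fix an order on all allocations. Let $R_\theta(w)$ be the first witness of the least sufficient vector. Multiplying $w$ by a constant multiplies this vector by the same constant, and does not change $R_\theta(w)$. Both fairness and monotonicity will follow from the next lemma.

\begin{lemma}
\label{lem:lower}
Let $\lambda$ be the least sufficient vector for $w$, and let $X$ be a nonempty set of agents. There are no disjoint bundles $B_1,\ldots,B_n$ with all of the following properties.
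\begin{itemize}
\item They use only edges that are tight at $\lambda$.
\item $\lambda_au_a(B_a)\ge\tw_a$ for all $a$, with strict inequality for $a\in X$.
\item No good held by an agent of $X$ is tight for an agent outside $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, multiply the multipliers of $X$ by a common factor slightly below~1. The edges used by the bundles remain tight, and the inequalities still hold. This gives a smaller sufficient vector.
\end{proof}

\begin{lemma}
\label{lem:weight}
Suppose that $w_i>w'_i$ and $w_a=w'_a$ for all $a\ne i$. Then $A=R_\theta(w)$ and $A'=R_\theta(w')$ satisfy $\tv_i(A_i)\ge\tv_i(A'_i)$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the least sufficient vectors for $w$ and $w'$. As $\lambda$ is also sufficient for $w'$, we have $\lambda\ge\lambda'$. Since $\lambda_iu_i(A_i)\ge\tw_i$, it is enough to show that either $A=A'$ or $\lambda_iu_i(A'_i)\le\tw_i$.

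Suppose first that $\lambda=\lambda'$. Every witness for $w$ is then a witness for $w'$. So if $A'$ is a witness for $w$, it is the first one, and $A=A'$. If it is not, then the inequality of $i$ must fail, and $\lambda_iu_i(A'_i)<\tw_i$.

Now suppose that $\rho=\max_a\lambda_a/\lambda'_a>1$, and let $X$ be the set of agents attaining the maximum. Put $B_a=A'_a$ for $a\in X$, and $B_a=A_a$ for $a\notin X$. For $a\in X$, $g\in A'_a$ and any agent $c$,
\[
\lambda_a\tv_a(g)=\rho\lambda'_a\tv_a(g)\ge\rho\lambda'_c\tv_c(g)\ge\lambda_c\tv_c(g).
\]
The left hand side is positive, and the last inequality is strict if $c\notin X$ and $\tv_c(g)>0$. So at $\lambda$, the good $g$ is tight for $a$ and for no agent outside $X$. In particular, the bundles $B_a$ are disjoint.

Every $a\in X\setminus\{i\}$ has $\lambda_au_a(B_a)\ge\rho\tw_a>\tw_a$. By Lemma~\ref{lem:lower}, we must have $i\in X$ and $\lambda_iu_i(A'_i)\le\tw_i$.
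\end{proof}

\begin{lemma}
\label{lem:prices}
Fix $w$. For all but finitely many $\theta>0$, the least sufficient vector $\lambda$ and the allocation $A=R_\theta(w)$ satisfy the following. Every agent $c$ has a set $G\subseteq A_c$ of at most one good with $\lambda_c\tv_c(A_c\setminus G)\le\tw_c$.
\end{lemma}

\begin{proof}
Call an agent $a$ {\em critical} if $\lambda_au_a(A_a)=\tw_a$. We first exclude two coincidences.

A cycle of tight edges gives an equation $C(1+\theta)^e=1$. Here $C>0$ depends only on the cycle and on $v$, and $e$ is a signed sum of distinct powers of two, so $e\ne0$. There are finitely many possible cycles, so this happens for finitely many $\theta$.

A path of tight edges between agents $a\ne c$ gives $\lambda_c/\lambda_a=C(1+\theta)^e$, where $C>0$ depends only on the path and on $v$, and $|e|\le K$. If both agents are critical, then
\[
w_c(1+\theta)^{3Kc}\,u_a(A_a)=Cw_a(1+\theta)^{3Ka+e}\,u_c(A_c).
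\]
For a fixed bundle $S$, the value $u_a(S)$ is a polynomial in $\theta$ of degree between~1 and $K$. So the two sides are rational functions of different degrees, and they agree for finitely many $\theta$. There are finitely many choices for the path and the bundles.

For all other $\theta$, the tight edges form a forest, and each component has at most one critical agent. Each component also has at least one, by Lemma~\ref{lem:lower} with $B=A$ and with $X$ the agents of the component. Root each component at its critical agent. For a root, take $G=\emptyset$.

Let $c$ be any other agent, and let $g$ be her parent. Let $X$ be the set of agents in the subtree of $c$, none of whom is critical. Put $B_c=A_c\setminus\{g\}$, and $B_a=A_a$ for $a\ne c$. All goods now held by $X$ lie in this subtree, and so are tight only for agents of $X$. Lemma~\ref{lem:lower} implies that $\lambda_cu_c(A_c\setminus\{g\})\le\tw_c$. Take $G=A_c\cap\{g\}$.
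\end{proof}

\subsection{Removing the perturbation}

The following proposition completes the proof of Theorem~\ref{thm:wef1}.

\begin{proposition}
For every entitlement vector $b$, the allocation $R_\theta(b)$ is the same for all sufficiently small $\theta>0$. Call it $R(b)$. The rule $R$ is weight monotone, and its output is WEF1 and fPO for the original valuations.
\end{proposition}

\begin{proof}
For fixed $b$ and $A$, the set of $\theta$ with $R_\theta(b)=A$ is defined by a first order formula over the reals. By the Tarski--Seidenberg theorem it is a finite union of points and intervals. There are finitely many allocations, so one of these sets contains an interval $(0,\theta_0)$. Thus $R$ is well defined.

{\em Weight monotonicity.} Let $b>_ib'$, with $b_j=\rho b'_j$ for all $j\ne i$. Then $\rho<1$, and $b/\rho$ differs from $b'$ only in having a larger $i$th coordinate. Recall that $R_\theta(b/\rho)=R_\theta(b)$. Apply Lemma~\ref{lem:weight}, and let $\theta\to0$.

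{\em WEF1.} Let $A=R(b)$ and $w=b$, and consider agents $a$ and $c$. For all sufficiently small $\theta$, Lemma~\ref{lem:prices} gives a set $G$ for agent $c$. As the goods of $A_c$ are tight for $c$,
\[
\frac{\tv_a(A_c\setminus G)}{\tw_c}\le\frac{\lambda_c\tv_c(A_c\setminus G)}{\lambda_a\tw_c}\le\frac1{\lambda_a}\le\frac{\tv_a(A_a)+\theta}{\tw_a}.
\]
Let $\theta\to0$ along a sequence on which $G$ is constant. This gives $v_a(A_c\setminus G)/b_c\le v_a(A_a)/b_a$.

{\em fPO.} For given valuations, suppose that every good is held by an agent who values it positively. The conditions for $A$ to use only tight edges are then difference constraints on the numbers $\log\lambda_a$. They are solvable if and only if they have no negative cycle. That is, for all distinct agents $a_1,\ldots,a_r$ and goods $g_s\in A_{a_s}$, with $a_{r+1}=a_1$, we need
\[
\prod_{s=1}^rv_{a_{s+1}}(g_s)\le\prod_{s=1}^rv_{a_s}(g_s).
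\]
These inequalities hold for $\tv$ for all small $\theta$, and hence for $v$. Also, $v$ and $\tv$ vanish on the same pairs, so every good is held by an agent who values it positively under $v$. Therefore some positive multipliers make all edges of $A$ tight for $v$, and $A$ is fPO.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For additive valuations, the inversion paradox is not a necessary cost of fairness and efficiency. With $\Delta=\max(1,\log_4n)$, the notion of $\Delta$-rounded equilibrium is feasible, accepts only Pareto optimal allocations, and satisfies both global and individual monotonicity. If one accepts a lottery, or asks only for weight monotonicity, then fairness up to a single good is attainable.

Our lower bound has a limited scope. It applies to rules that stay within the support of the equilibrium, and it measures their error by counting goods. The goods in the construction have widely different values, so it does not show that an agent must lose the value of many of her best goods. In particular, we do not know the answer to the following question.

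\begin{question}
Is there a constant $k$ and a deterministic globally monotone rule whose output is always Pareto optimal and WPROP$k$? Can $k$ be~1?
\end{question}

Theorem~\ref{thm:main} gives $k=1$ for at most four agents. For envy, Theorem~\ref{thm:wef1} excludes global monotonicity together with WEF1 and fPO, but it does not exclude it if efficiency is weakened.

The rule of Section~\ref{sec:wef1} is given as an existence result, and we make no claim about its running time. Finally, all our proofs rely on additivity.

\begin{question}
Is there a globally monotone rule for submodular valuations that is proportional up to a number of goods that depends only on $n$?
\end{question}

\end{document}
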